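\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{NB}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ge}{\mathbb G}
\newcommand{\bbb}{\mathbb B}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\tg}{\tilde g}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{The total variation profile of Brownian motions on free step 2 Carnot groups using a Cayley transform}
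\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the total variation distance between the laws of two sub-Riemannian Brownian motions on the free step 2 Carnot group of rank $n$, up to a factor $1+O(n^{-1/2})$ which is uniform in the time and in the starting points. The profile is Gaussian. It follows that the two optimal constants in the estimate of Arnaudon, B\'en\'efice, Bonnefont and F\'eral are both equivalent to $\sqrt{n/(2\pi)}$. The proof compares the heat kernel with a power of a determinant attached to a Cayley transform. We also obtain total variation estimates on Carnot groups of any step, with constants polynomial in the homogeneous dimension, and sharp gradient inequalities for the semi-group in the free step 2 case.
\end{abstract}

\section{Introduction}

The speed at which a sub-Riemannian Brownian motion forgets its starting point has mostly been studied through couplings. The model case is a Brownian motion on $\R^n$, $n\ge2$, together with all its L\'evy areas. Its state space is the free step 2 Carnot group $\Ge_n=\R^n\times\so(n)$, with the law
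\[
(x,z)\star(x',z')=\Big(x+x',\,z+z'+\frac12x\odot x'\Big),\qquad x\odot x'=xx'^t-x'x^t .
\]
For $n=2$ this is the Heisenberg group.

Successful couplings in this setting go back to Ben Arous, Cranston and Kendall \cite{BCK} and to Kendall \cite{Ken}. The right decay in time was reached by Banerjee, Gordina and Mariano \cite{BGM} on the Heisenberg group, and by B\'en\'efice \cite{Ben} on $\Ge_n$. For two points in one fiber of a Heisenberg group, Luo and Neel \cite{LN} found a maximal coupling.

Let $\mu_T^g$ be the law at time $T$ of the Brownian motion started at $g$, and let $\dTV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. For $g=(x,z)$ and $\tg=(\tilde x,\tilde z)$ we write
\[
(h,\zeta)=g^{-1}\star\tg=\Big(\tilde x-x,\ \tilde z-z-\frac12x\odot\tilde x\Big).
\]
The Euclidean norm is denoted by $|\cdot|$ and the Hilbert--Schmidt norm by $\|\cdot\|$. By coupling Legendre coefficients, Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} proved that
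\begin{equation}\label{E-lin}
\dTV\big(\mu_T^g,\mu_T^{\tg}\big)\le C_1\frac{|h|}{\sqrt T}+C_2\frac{\|\zeta\|}{T}
\end{equation}
with
\[
C_2=\frac1{\sqrt\pi}\Big(6\sqrt n+\frac4{\sqrt n}\Big),\qquad C_1=\frac1{\sqrt{2\pi}}+\sqrt{\frac{2(n-1)}3}\,C_2 .
\]
Here $C_1$ is of order $n$. The optimal reverse Poincar\'e inequality of Baudoin and Bonnefont \cite{BB} allows one to replace it by $\sqrt n/2$. The lower bounds of \cite{BGM,Ben} come from the Heisenberg group and do not grow with $n$. These results therefore do not tell whether the constants have to depend on the rank.

On $\R^n$, the distance between two Brownian motions started at $x$ and $\tilde x$ is exactly $\Psi(|\tilde x-x|/\sqrt T)$, where
\[
\Psi(\rho)=\PP\big(|G|\le\rho/2\big),\qquad G\sim\mathcal N(0,1).
\]
Our main result is that the same function describes the distance on $\Ge_n$, at all times and for all starting points.

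\begin{thm}\label{T1}
There are universal constants $c,C>0$ with the following property. For $n\ge2$, $T>0$ and $g,\tg\in\Ge_n$, set
\[
\rho=\sqrt{n\Big(\frac{|h|^2}{T}+\frac{\|\zeta\|^2}{T^2}\Big)} .
\]
Then
\begin{equation}\label{E-profile}
\Big|\dTV\big(\mu_T^g,\mu_T^{\tg}\big)-\Psi(\rho)\Big|\le\frac{C}{\sqrt n}\,\Psi(\rho)
\end{equation}
and
\begin{equation}\label{E-two}
c\min(1,\rho)\le\dTV\big(\mu_T^g,\mu_T^{\tg}\big)\le\min\big(1,\rho/\sqrt2\big).
\end{equation}
\end{thm}

The total variation distance is a lower bound for the probability that a coupling has not succeeded by time $T$. By \cite{SS}, one coupling attains this bound for all $T$ at once. Theorem \ref{T1} thus also gives the law of the best coupling time. For the constants in \eqref{E-lin} we obtain the following.

\begin{thm}\label{T2}
There are numbers $C_1^*(n)$ and $C_2^*(n)$ such that \eqref{E-lin} holds for all $T,g,\tg$ if and only if $C_1\ge C_1^*(n)$ and $C_2\ge C_2^*(n)$. For every $n\ge2$, with $\kappa_n=\Gamma(\frac n2+1)/\big(\sqrt\pi\,\Gamma(\frac{n+1}2)\big)$,
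\[
\sqrt{\frac{n-1}{2\pi}}\le\Big(1-\frac1{2n}\Big)\kappa_n\le C_1^*(n)\le\kappa_n\le\sqrt{\frac{n+1}{2\pi}} .
\]
Moreover, for a universal constant $C$,
\[
C_2^*(n)\le\sqrt{\frac n2}\qquad\text{and}\qquad\Big|C_2^*(n)-\sqrt{\frac n{2\pi}}\Big|\le C .
\]
\end{thm}

On the Heisenberg group this gives $3/(2\pi)\le C_1^*(2)\le2/\pi$. The value obtained in \cite{ABBF} is about $2.29$, and the reverse Poincar\'e inequality of \cite{BBBC} gives $1/\sqrt2$. The optimal vertical constant for $n=2$ was already found in \cite{LN}.

Neither the freeness nor the step is needed for an upper bound. The right-hand inequality in \eqref{E-two} holds on every step 2 group of rank $n$ (Theorem \ref{T3}). On a Carnot group of any step, an analogue of \eqref{E-lin} holds with constants polynomial in the homogeneous dimension (Theorem \ref{T4}). Horizontal gradient estimates in that generality can be found in \cite{BB} and in the recent work of Baudoin and Yang \cite{BY}. Theorem \ref{T4} also gives the faster decay in the higher layers. We do not claim that the powers of the dimension in Theorem \ref{T4}, or the rate $n^{-1/2}$ in \eqref{E-profile}, are optimal.

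The proof of Theorem \ref{T1} rests on one fact. In the $L^2$ space of the heat kernel measure at time 1, the logarithmic derivatives of the heat kernel are close to those of
\[
\det(I+xx^t+2z)^{-n}.
\]
This function is a relative of the matrix Cauchy densities of Hua \cite{Hua}. Its appearance is consistent with a theorem of Dela Cruz and Oberhauser \cite{DO}, who found a Cauchy limit for the singular values of the area matrix alone. We use neither their result nor any formula for the heat kernel. The comparison comes from integrations by parts, starting from the value of the horizontal Fisher information computed in \cite{BBBC,BB}. It leads to a quantitative form of local asymptotic normality, in the sense of Le Cam.

The paper is organized as follows. Section \ref{S2} describes the heat kernel and proves the comparison. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. Section \ref{S4} deals with the other Carnot groups, and Section \ref{S5} with gradient inequalities. The letter $C$ denotes a universal constant which may change from line to line.

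\section{Description of the heat kernel}\label{S2}

\subsection{Carnot groups and their Brownian motions}

Let $\Ge$ be a Carnot group of step $r$, with identity $e$ and Lie algebra $V_1\oplus\dots\oplus V_r$. Elements of the Lie algebra are seen as left-invariant vector fields. Fix an orthonormal basis $X_1,\dots,X_n$ of $V_1$ and put
\[
\nabla f=(X_1f,\dots,X_nf)^t,\qquad\Delta=\sum_iX_i^2,\qquad X_h=\sum_ih_iX_i\quad(h\in\R^n).
\]
The dilation $\dil_\lambda$ multiplies $V_k$ by $\lambda^k$. Its generator $Df=\partial_\lambda(f\circ\dil_\lambda)|_{\lambda=1}$ has divergence $Q=\sum_kk\dim V_k$, the homogeneous dimension. We write $|y|_{cc}$ for the Carnot--Carath\'eodory distance from $e$ to $y$.

The Brownian motion $(\bbb_t)$ has generator $\frac12\Delta$ and semi-group $(P_t)$. Started at $e$, it has a smooth positive density $p_t$, which satisfies $p_t(y^{-1})=p_t(y)$ and $p_t=t^{-Q/2}p_1\circ\dil_{1/\sqrt t}$. We set
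\[
p=p_1,\qquad u=\ln p .
\]
Functions on $\Ge$ are regarded as random variables under $p(y)\,dy$. The symbols $\E$, $\PP$ and $\|\cdot\|_{L^2}$ refer to this measure when applied to such functions, whereas $\|f\|_1=\int|f|\,dy$.

We use the Gaussian bounds of \cite{Var} and \cite[Theorem IV.4.2]{VSC}, only to justify integrations by parts. For $0<\ve<1$ and any left-invariant differential operator $P$, there are constants $a,b>0$ such that
\[
p(y)\ge a\,e^{-(1+\ve)|y|_{cc}^2/2},\qquad|Pp(y)|\le b\,e^{-(1-\ve)|y|_{cc}^2/2}.
\]
Let $\cA$ be the algebra of smooth functions which, together with all their derivatives, are $O(e^{\ve|y|_{cc}^2})$ for every $\ve>0$. Then $u\in\cA$, and the elements of $\cA$ have moments of all orders.

The heat equation and the scaling give $\Delta p+Dp+Qp=0$. Equivalently,
\begin{equation}\label{E-F}
\cF(u)=0,\qquad\text{where}\quad\cF(f)=\Delta f+|\nabla f|^2+Df+Q .
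\end{equation}
Hence, for $f\in\cA$ and any left-invariant vector field $Y$,
\begin{equation}\label{E-ibp}
\E[Yf]=-\E[f\,Yu],\qquad\E[\Delta f]=\E[Df].
\end{equation}
In particular we recover the identity of \cite{BB}:
\begin{equation}\label{E-Q}
\E|\nabla u|^2=-\E[\Delta u]=-\E[Du]=-\int Dp=Q .
\end{equation}

For $a\in\Ge$ let $\sd(a)=\frac12\int|p(ya)-p(y)|\,dy$. Left invariance, inversion and scaling show that
\begin{equation}\label{E-red}
\dTV\big(\mu_T^g,\mu_T^{\tg}\big)=\sd\big(\dil_{1/\sqrt T}(g^{-1}\tg)\big).
\end{equation}
The triangle inequality, integration along $s\mapsto y\exp(sY)$ and Fatou's lemma give
\begin{equation}\label{E-d}
\sd(ab)\le\sd(a)+\sd(b),\qquad\sd(\exp Y)\le\frac12\E|Yu|=\lim_{s\downarrow0}\frac{\sd(\exp sY)}s .
\end{equation}

\subsection{Vertical derivatives in step 2}

In this subsection $r=2$, so that every $Z\in V_2$ commutes with the $X_i$ and satisfies $ZD=DZ+2Z$.

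\begin{lemme}\label{L-energy}
Let $v\in\cA$, $\phi=u-v$ and $Z\in V_2$. Then
\[
\E|\nabla Z\phi|^2=2\,\E(Z\phi)^2+\E\Big[Z\phi\,\big(Z\cF(v)+2\langle\nabla\phi,Z\nabla v\rangle\big)\Big].
\]
\end{lemme}

\begin{proof}
Let $\cM f=\Delta f+2\langle\nabla u,\nabla f\rangle+Df$. By \eqref{E-ibp}, $\E[\cM f]=0$ on $\cA$. Applied to $f^2$, this gives $\E[f\cM f]=-\E|\nabla f|^2$. Next,
\[
0=Z\cF(u)=(\cM+2)Zu,\qquad Z\cF(v)=(\cM+2)Zv-2\langle\nabla\phi,Z\nabla v\rangle .
\]
Subtract these identities, multiply by $Z\phi$ and take expectations.
\end{proof}

For $\zeta\in\so(n)$ set $Z_\zeta=\sum_{i<j}\zeta_{ij}[X_i,X_j]=\sum_{i,j}\zeta_{ij}X_iX_j$. Let $\Lambda$ be the largest eigenvalue of the matrix $\E[\nabla u\,\nabla u^t]$. As in the curvature-dimension method of Baudoin and Garofalo \cite{BG}, we read vertical derivatives in the skew-symmetric part of the horizontal Hessian.

\begin{lemme}\label{L-fisher}
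For $h\in\R^n$ and $\zeta\in\so(n)$, we have $\E[X_hu\,Z_\zeta u]=0$ and $\E(Z_\zeta u)^2\le2\Lambda\|\zeta\|^2$. Consequently
\begin{equation}\label{E-step2}
\sd\big(\exp(X_h+Z_\zeta)\big)\le\frac12\sqrt{\Lambda\big(|h|^2+2\|\zeta\|^2\big)} .
\end{equation}
\end{lemme}

\begin{proof}
The automorphism equal to $-1$ on $V_1$ and to $1$ on $V_2$ preserves $p$, which gives the orthogonality. Let $f=Z_\zeta u$. Lemma \ref{L-energy} with $v=0$ gives $\E|\nabla f|^2=2\E f^2$. By \eqref{E-ibp} and the skew-symmetry of $\zeta$,
\[
\E f^2=-\sum_{i,j}\zeta_{ij}\,\E\big[(X_if+fX_iu)X_ju\big]=-\E\langle\nabla f,\zeta\nabla u\rangle\le\sqrt{2\E f^2}\,\sqrt\Lambda\,\|\zeta\| .
\]
This is the second claim, and \eqref{E-step2} follows from \eqref{E-d}.
\end{proof}

\subsection{The free step 2 Carnot groups}

Until the end of Section \ref{S3}, $\Ge=\Ge_n$. Then $Q=n^2$ and $\exp(X_h+Z_\zeta)=(h,\zeta)$. Let $\nabla_zf\in\so(n)$ be the gradient in $z$ for the scalar product $\langle z,z'\rangle=\tr(z^tz')$. The group law gives
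\[
Z_\zeta f=\langle\nabla_zf,\zeta\rangle,\qquad\nabla f=\nabla_xf-(\nabla_zf)x .
\]
We also use the right-invariant gradient $\hat\nabla f=\nabla_xf+(\nabla_zf)x$.

We call a function \emph{symmetric} if it is invariant under $(x,z)\mapsto(x,-z)$ and under the automorphisms $(x,z)\mapsto(Ox,OzO^t)$, $O\in O(n)$. The kernel $p$ is symmetric, the first map being the inversion followed by $O=-I$.

Let $f\in\cA$ be symmetric. Then $\hat\nabla f(x,z)=\nabla f(x,-z)$, so that $\hat\nabla f$ and $\nabla f$ have the same law. The laws of $\nabla f$ and $\nabla_zf$ are $O(n)$-invariant. Using permutations and sign changes of the coordinates, we get
\begin{equation}\label{E-avg}
\E(X_hf)^2=\frac{|h|^2}n\,\E|\nabla f|^2,\qquad\E(Z_\zeta f)^2=\frac{2\|\zeta\|^2}{n(n-1)}\,\E\|\nabla_zf\|^2 .
\end{equation}
In particular, by \eqref{E-Q}, $\Lambda=n$ on $\Ge_n$.

\subsection{The description of the heat kernel with a Cayley transform}

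For $(x,z)\in\Ge_n$ define
\[
N=\frac12(I+xx^t)+z .
\]
The symmetric part of $N$ is positive definite, so $\det N>0$. We set
\begin{gather*}
\ell=\ln\det N,\qquad R=N^{-1},\qquad U=R-I,\qquad\tau=\tr U,\\
w=Rx,\qquad\hat w=R^tx,\qquad\theta=1-x^tRx .
\end{gather*}

\begin{lemme}\label{L-cayley}
The matrix $\mathcal O=\begin{pmatrix}-\theta&\hat w^t\\ w&U\end{pmatrix}$ is orthogonal. In particular,
\begin{equation}\label{E-bounds}
|w|^2=|\hat w|^2=1-\theta^2,\qquad\|U\|^2=n-|w|^2,\qquad\|U\|_{op}\le1,\qquad\|R\|_{op}\le2 .
\end{equation}
The function $\ell$ is symmetric, belongs to $\cA$, and
\begin{equation}\label{E-der}
\nabla\ell=w,\quad\nabla_z\ell=\frac{U^t-U}2,\quad\Delta\ell=n+\tau-|w|^2,\quad D\ell=n-\tau,\quad\nabla\tau=-Rw .
\end{equation}
\end{lemme}

\begin{proof}
Let $B$ be the $n\times(n+1)$ matrix $(x\ \ I)$. Then $\mathcal O=B^tRB-I_{n+1}$ and $BB^t=N+N^t$. Since $R(N+N^t)R^t=R+R^t$, we get $\mathcal O\mathcal O^t=I_{n+1}$, and \eqref{E-bounds} follows.

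The symmetries replace $N$ by $N^t$ or $ONO^t$, so $\ell$ is symmetric. Since $R$ is bounded, $\ell$ and its derivatives grow at most polynomially. Finally,
\[
X_hN=xh^t,\qquad Z_\zeta N=\zeta,\qquad DN=2N-I .
\]
Thus $X_hR=-wh^tR$ and $X_hw=Rh-\langle h,w\rangle w$. Together with $d\ell=\tr(R\,dN)$, this gives \eqref{E-der}.
\end{proof}

We now compare $u$ with $v=-n\ell$. The error and its derivatives are denoted by
\[
\phi=u+n\ell,\qquad\alpha=\nabla\phi=\nabla u+nw,\qquad\hat\alpha=\hat\nabla\phi,\qquad\sigma=\nabla_z\phi .
\]
The first estimate below should be compared with $\E|\nabla u|^2=n^2$.

\begin{prop}\label{P-hor}
We have $\E\tau=\frac12\E|w|^2$ and
\begin{equation}\label{E-key}
\E|\alpha|^2+n(n+1)\,\E\theta^2=n .
\end{equation}
Consequently $\E|\alpha|^2=\E|\hat\alpha|^2\le n$ and $\E\theta^2\le1/(n+1)$. Moreover $\E\tau^2\le16n$.
\end{prop}

\begin{proof}
By \eqref{E-der}, the identity $\E[\Delta\ell]=\E[D\ell]$ reads $2\E\tau=\E|w|^2$. Therefore
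\begin{equation}\label{E-corr}
-\E\langle\nabla u,w\rangle=\E[\Delta\ell]=n-\frac12\E|w|^2 .
\end{equation}
Expanding $|\nabla u+nw|^2$ and using \eqref{E-Q}, we find $\E|\alpha|^2=-n^2+n(n+1)\E|w|^2$. This is \eqref{E-key}.

For the last claim, \eqref{E-ibp} gives
\[
\E\big[\tau\Delta\ell+\langle\nabla\tau,w\rangle\big]=-\E\big[\tau\langle w,\nabla u\rangle\big]=\E\big[\tau(n|w|^2-\langle w,\alpha\rangle)\big].
\]
Since $n\|\theta^2\|_{L^2}\le n\|\theta\|_{L^2}\le\sqrt n$, it follows that
\[
\E\tau^2=\E\big[\tau(|w|^2-n\theta^2-\langle w,\alpha\rangle)\big]+\E\langle Rw,w\rangle\le(1+2\sqrt n)\|\tau\|_{L^2}+2 .
\]
For $n\ge2$ this forces $\|\tau\|_{L^2}\le4\sqrt n$.
\end{proof}

For the vertical derivatives we need a good bound on $\sigma w$. It comes from rotation invariance, which makes $\sigma$ commute with $N$ up to a matrix of rank two.

\begin{lemme}\label{L-rot}
We have $2\sigma w=\theta R\hat\alpha-R\alpha+\langle\alpha,w\rangle w$. In particular $\E|\sigma w|^2\le\frac{25}4n$.
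\end{lemme}

\begin{proof}
By invariance, $\langle\nabla_x\phi,\Omega x\rangle+\langle\sigma,\Omega z-z\Omega\rangle=0$ for all $\Omega\in\so(n)$. This means that $z\sigma-\sigma z=\frac12x\odot\nabla_x\phi$. Adding $\frac12(xx^t\sigma-\sigma xx^t)$, we obtain
\[
N\sigma-\sigma N=\frac12\big(x\alpha^t-\hat\alpha x^t\big).
\]
Multiplying by $R$ on the left and by $w$ on the right gives
\[
\sigma w-R\sigma x=\frac12\big(\langle\alpha,w\rangle w-(1-\theta)R\hat\alpha\big).
\]
Since $2\sigma x=\hat\alpha-\alpha$, the identity follows. By \eqref{E-bounds}, $2|\sigma w|\le2|\hat\alpha|+3|\alpha|$, and we conclude with Proposition \ref{P-hor}.
\end{proof}

\begin{prop}\label{P-ver}
We have $\E\|\sigma\|^2\le7n^2$.
\end{prop}

\begin{proof}
Let $W=\E\|\sigma\|^2$ and $H=\sum_i\E\|X_i\sigma\|^2$. Both are finite since $\phi\in\cA$. For $v=-n\ell$, Lemma \ref{L-cayley} gives
\[
\cF(v)=n-n(n+1)\theta^2,\qquad Z_\zeta\theta=\langle\hat w,\zeta w\rangle,\qquad Z_\zeta\nabla v=nR\zeta w .
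\]
We apply Lemma \ref{L-energy} to $Z_\zeta$ and sum over an orthonormal basis of $\so(n)$:
\[
H=2W+\E\big\langle2nR^t\alpha-2n(n+1)\theta\hat w,\ \sigma w\big\rangle .
\]
By Proposition \ref{P-hor} and Lemma \ref{L-rot},
\begin{equation}\label{E-H}
H\le2W+\big(4n\sqrt n+2n\sqrt{n+1}\big)\frac52\sqrt n\le2W+17n^2 .
\end{equation}

On the other hand $X_i\alpha_j-X_j\alpha_i=2\sigma_{ij}$, so that $\|\sigma\|^2=\sum_{i,j}\sigma_{ij}X_i\alpha_j$. We integrate by parts and use $\nabla u=\alpha-nw$ and $\langle\alpha,\sigma\alpha\rangle=0$:
\[
W=-\E\sum_j\Big(\sum_iX_i\sigma_{ij}\Big)\alpha_j-n\,\E\langle\sigma w,\alpha\rangle .
\]
As $X_i\sigma$ is skew-symmetric, $\sum_j(X_i\sigma_{ij})^2\le\frac12\|X_i\sigma\|^2$. Hence $\E\sum_j(\sum_iX_i\sigma_{ij})^2\le nH/2$. With \eqref{E-H} we get
\[
W\le n\sqrt{H/2}+\frac52n^2\le n\sqrt{W+\frac{17}2n^2}+\frac52n^2,
\]
which implies $W\le7n^2$.
\end{proof}

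\section{Distance in total variation on the free step 2 groups}\label{S3}

\subsection{Some preliminaries}

The first lemma combines Stein's method with an integration by parts, in the manner of Nourdin and Peccati \cite{NP}.

\begin{lemme}\label{L-stein}
Let $Y$ be a left-invariant vector field and $\eta$ a smooth function such that $\eta$ and $Y\eta$ are bounded. Set $\ve=\|Yu+\eta\|_{L^2}+\|Y\eta-1\|_{L^2}$.
\begin{enumerate}
\item[(i)] If $k:\R\to\R$ is $1$-Lipschitz, or Borel with values in $[0,1]$, then $|\E k(\eta)-\E k(G)|\le2\ve$.
\item[(ii)] For $s>0$, $\ \PP(\pm\eta\ge s)\le\PP(G\ge s)+C\big(\ve e^{-s^2/16}+\ve^{3/2}\big)$.
\end{enumerate}
\end{lemme}

\begin{proof}
In (i) we may assume that $k$ is continuous. Let $\bar k=\E k(G)$ and
\[
f(t)=e^{t^2/2}\int_{-\infty}^t(k(a)-\bar k)e^{-a^2/2}\,da .
\]
Then $f'(t)-tf(t)=k(t)-\bar k$, and in both cases $|f|\le2$ and $|f'|\le2$, see \cite[Lemma 2.4]{CGS}. Since $\E[f'(\eta)Y\eta]=-\E[f(\eta)Yu]$, we have
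\begin{equation}\label{E-stein}
\E k(\eta)-\bar k=\E\big[f'(\eta)(1-Y\eta)-f(\eta)(Yu+\eta)\big].
\end{equation}
This proves (i).

For (ii), take $k$ continuous with $0\le k\le\one_{(s,\infty)}$, so that $\bar k\le e^{-s^2/2}$. For $|t|\le s/2$ we have $|f(t)|\le\sqrt{2\pi}\,\bar ke^{s^2/8}$ and $f'(t)=tf(t)-\bar k$. Hence $|f|+|f'|\le Ce^{-s^2/4}$ on this interval. Thus \eqref{E-stein} is at most
\[
C\ve e^{-s^2/4}+2\ve\,\PP(|\eta|>s/2)^{1/2},
\]
and $\PP(|\eta|>s/2)\le2e^{-s^2/8}+2\ve$ by (i). Letting $k$ increase to $\one_{(s,\infty)}$ gives the bound for $\PP(\eta>s)$. The bound is continuous in $s$, so it also holds for $\PP(\eta\ge s)$. For the other sign, replace $(Y,\eta)$ by $(-Y,-\eta)$.
\end{proof}

We now fix a direction $(h,\zeta)$ with $|h|^2+\|\zeta\|^2=1$, and we set
\begin{equation}\label{E-not}
\delta=n^{-1/2},\qquad Y_0=X_h+Z_\zeta,\qquad Y=\delta Y_0,\qquad\xi=nY\ell,\qquad\Phi_s(y)=y\star\exp(sY).
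\end{equation}
The flow $\Phi_s$ preserves the Lebesgue measure.

\begin{prop}\label{P-lan}
The functions $\xi$ and $Y\xi$ are bounded, and
\[
\|Yu+\xi\|_{L^2}\le C\delta,\qquad\|Y\xi-1\|_{L^2}\le C\delta,\qquad\sup|Y^2\xi|\le C\delta .
\]
\end{prop}

\begin{proof}
Since $Yu+\xi=\delta Y_0\phi$, the first estimate follows from \eqref{E-avg} and Propositions \ref{P-hor} and \ref{P-ver}.

Let $K=R\,Y_0N=wh^t+R\zeta$, so that $\|K\|\le3$. We have $Y_0R=-KR$ and $Y_0K=Rhh^t-K^2$. Therefore
\[
\xi=\sqrt n\,\tr K,\qquad Y\xi=h^tRh-\tr K^2,\qquad Y^2\xi=\delta\big(2\tr K^3-3h^tKRh\big).
\]
This gives the boundedness and the third estimate. Writing $R=I+U$ and using $|h|^2-\tr\zeta^2=1$, we find
\begin{equation}\label{E-five}
Y\xi-1=h^tUh-\langle w,h\rangle^2-2h^tR\zeta w-2\tr(U\zeta^2)-\tr(U\zeta U\zeta).
\end{equation}
We show that each of the five terms is $O(\delta)$ in $L^2$.

The law of $w$ is rotation invariant and $|w|\le1$. Hence $\E\langle w,h\rangle^4\le\E\langle w,h\rangle^2\le1/n$ and $\E|\zeta w|^2\le1/n$. This settles the second and third terms.

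The law of $U$ is invariant under conjugation by $O(n)$. Averaging over the unit sphere for the diagonal entries, we get in any orthonormal basis
\[
\E U_{ii}^2=\frac{\E[\tau^2+\|U\|^2+\tr U^2]}{n(n+2)}\le\frac{18}n,\qquad\E U_{ij}^2\le\frac{\E\|U\|^2}{n(n-1)}\le\frac2n\quad(i\ne j).
\]
The matrices $hh^t$ and $-\zeta^2$ are nonnegative with trace at most $1$. Diagonalizing them settles the first and fourth terms.

For the last term, choose an orthonormal basis in which $\zeta=\sum_ac_aJ_a$, where $J_a=e_{2a-1}\odot e_{2a}$ and $\sum_ac_a^2\le1$. With $T_{ab}=\tr(UJ_aUJ_b)$,
\[
\tr(U\zeta U\zeta)=\sum_ac_a^2T_{aa}+2\sum_{a<b}c_ac_bT_{ab}.
\]
Each $T_{ab}$ is a signed sum of four products of two entries of $U$. These entries are bounded by $1$, so $\|T_{ab}\|_{L^2}\le C\delta$. The reflection $e_{2a}\mapsto-e_{2a}$ changes the sign of $J_a$ and fixes the other $J_b$. Thus the variables $T_{ab}$, $a<b$, are pairwise orthogonal in $L^2$. Both sums are therefore $O(\delta)$ in $L^2$.
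\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We may assume $\rho>0$. The point $\dil_{1/\sqrt T}(g^{-1}\star\tg)$ equals $\exp(\rho Y)$ for a vector field $Y$ as in \eqref{E-not}. By \eqref{E-red}, the distance to be estimated is
\[
d=\frac12\|p\circ\Phi_\rho-p\|_1 .
\]
Since $\Psi(\rho)$ is comparable to $\min(1,\rho)$, the estimate \eqref{E-profile} amounts to $|d-\Psi(\rho)|\le C\delta\min(1,\rho)$. Let $\gamma$ be the density of $G$.

\begin{proof}[Proof of the upper bound in \eqref{E-profile}]
We construct a part of $p$ which is almost a part of $p\circ\Phi_\rho$. Let $E_a(t)=e^{at-a^2/2}$. For $0\le s\le\rho$ define
\[
\chi_s=\min(E_s,E_{s-\rho}),\qquad m_s=\big(p\,\chi_s(\xi)\big)\circ\Phi_s .
\]
A minimum is at most a weighted geometric mean, so
\begin{equation}\label{E-chi}
\chi_s\le E_s^{1-s/\rho}E_{s-\rho}^{s/\rho}=e^{-s(\rho-s)/2}.
\end{equation}
In particular $m_0\le p$ and $m_\rho\le p\circ\Phi_\rho$. Hence
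\begin{equation}\label{E-overlap}
1-d=\int\min(p,p\circ\Phi_\rho)\ge\int m_0-\|m_\rho-m_0\|_1 .
\end{equation}

The function $\chi_0$ is $\rho$-Lipschitz with values in $[0,1]$, and
\[
\E\chi_0(G)=\int\min\big(\gamma(t),\gamma(t+\rho)\big)\,dt=1-\Psi(\rho).
\]
By Lemma \ref{L-stein}(i) and Proposition \ref{P-lan},
\[
\int m_0=\E\chi_0(\xi)\ge1-\Psi(\rho)-C\delta\min(1,\rho).
\]

For $a=s$ or $a=s-\rho$, a direct computation gives
\[
\frac{d}{ds}\Big[\big(pE_a(\xi)\big)\circ\Phi_s\Big]=\Big[pE_a(\xi)\big(Yu+\xi+a(Y\xi-1)\big)\Big]\circ\Phi_s .
\]
At each point, $s\mapsto m_s$ is the minimum of these two smooth functions. It is therefore absolutely continuous, and for almost every $s$ its derivative is that of a function attaining the minimum. By \eqref{E-chi} and Proposition \ref{P-lan},
\[
\|m_\rho-m_0\|_1\le C\delta(1+\rho)\int_0^\rho e^{-s(\rho-s)/2}\,ds\le C\delta(1+\rho)\min\Big(\rho,\frac8\rho\Big)\le C\delta\min(1,\rho).
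\]
Now \eqref{E-overlap} gives $d\le\Psi(\rho)+C\delta\min(1,\rho)$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{E-profile}]
We test on the set $\{\xi>0\}$. Put
\[
\eta_s=\xi\circ\Phi_s-s,\qquad F(s)=\int_{\{\xi>0\}}p\circ\Phi_{-s}=\PP(\eta_s>-s).
\]
Since $d=\frac12\|p\circ\Phi_{-\rho/2}-p\circ\Phi_{\rho/2}\|_1$, we have $d\ge F(\rho/2)-F(-\rho/2)$. Taylor's formula and the bound on $Y^2\xi$ give
\[
|\eta_s-\xi-s(Y\xi-1)|\le C\delta s^2,\qquad|Y\eta_s-Y\xi|\le C\delta|s| .
\]
So Lemma \ref{L-stein} applies to $\eta_s$ with $\ve\le C\delta(1+s^2)$. We distinguish three ranges of $\rho$.

Assume first $\rho\le2$. For $|s|\le1$,
\[
F'(s)=-\E\big[Yu\,\one_{\{\eta_s>-s\}}\big]\ge\E\big[\eta_s\one_{\{\eta_s>-s\}}\big]-C\delta .
\]
We write $t\one_{\{t>-s\}}=(t+s)_+-s\one_{\{t>-s\}}$ and apply Lemma \ref{L-stein}(i) to both terms. As $\E[G\one_{\{G>-s\}}]=\gamma(s)$, we get $F'(s)\ge\gamma(s)-C\delta$. Integrating over $[-\rho/2,\rho/2]$ yields $d\ge\Psi(\rho)-C\delta\rho$.

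Assume next $2\le\rho\le2n^{1/12}$, and let $s=\rho/2$. By Lemma \ref{L-stein}(ii),
\[
d\ge1-\PP(-\eta_s\ge s)-\PP(\eta_{-s}\ge s)\ge\Psi(\rho)-C\big(\delta s^2e^{-s^2/16}+\delta^{3/2}s^3\big)\ge\Psi(\rho)-C\delta .
\]

Assume finally $\rho>2n^{1/12}$. By the Markov property, $\dTV(\mu_T^g,\mu_T^{\tg})$ does not increase with $T$. We increase $T$ until the parameter $\rho$ has decreased to $2n^{1/12}$. The previous case gives $d\ge\Psi(2n^{1/12})-C\delta\ge1-C\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{E-two}]
The upper bound follows from \eqref{E-step2} with $\Lambda=n$. The lower bound follows from \eqref{E-profile} when $n$ exceeds a universal integer $n_0$.

Let $n\le n_0$ and let $(h,\zeta)$ be arbitrary. Projecting on $\R^n$ gives $\sd(h,\zeta)\ge\Psi(|h|)$. Moreover $\sd(-h,\zeta)=\sd(h,\zeta)$ and $(h,\zeta)\star(-h,\zeta)=(0,2\zeta)$, so that $2\sd(h,\zeta)\ge\sd(0,2\zeta)$. Some entry of $\zeta$ is at least $\|\zeta\|/n$. The corresponding area has density $1/\cosh(\pi t)$ by L\'evy's formula. Projecting on this entry gives
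\[
\sd(0,2\zeta)\ge\int_{|t|\le\|\zeta\|/n}\frac{dt}{\cosh(\pi t)} .
\]
Since $n\le n_0$, these two bounds and \eqref{E-red} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
Define
\begin{equation}\label{E-Cstar}
C_1^*(n)=\frac12\E|X_1u|,\qquad C_2^*(n)=\frac12\sup_{\|\zeta\|=1}\E|Z_\zeta u| .
\end{equation}
By \eqref{E-red}, \eqref{E-d} and rotation invariance, \eqref{E-lin} holds with these constants. Taking $\zeta=0$ or $h=0$ and letting $T\to\infty$ shows that neither can be lowered.

The law of $\nabla u$ is rotation invariant. On the unit sphere of $\R^n$, the absolute value of a coordinate has mean $2\kappa_n/n$. Hence $C_1^*(n)=\kappa_n\E|\nabla u|/n$. By \eqref{E-corr}, $|w|\le1$ and \eqref{E-Q},
\[
n-\frac12\le\E|\nabla u|\le n .
\]
The inequality $\Gamma(t+\frac12)\le\sqrt t\,\Gamma(t)$, at $t=\frac n2$ and at $t=\frac{n+1}2$, gives $n\le2\pi\kappa_n^2\le n+1$. The bounds on $C_1^*(n)$ follow.

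Lemma \ref{L-fisher} gives $C_2^*(n)\le\sqrt{n/2}$. Finally, take $h=0$ and $\|\zeta\|=1$ in \eqref{E-profile}, multiply by $T$ and let $T\to\infty$. We obtain $\big|\frac12\E|Z_\zeta u|-\sqrt{n/(2\pi)}\big|\le C$, uniformly in $\zeta$.
\end{proof}

\section{Distance in total variation on other Carnot groups}\label{S4}

\subsection{Groups of step 2}

\begin{thm}\label{T3}
Let $\Ge$ be a step 2 Carnot group of rank $n$. Then $\Lambda\le n$. If $g^{-1}\tg=\exp(X_h+Z_\zeta)$ with $h\in\R^n$ and $\zeta\in\so(n)$, then for all $T>0$,
\[
\dTV\big(\mu_T^g,\mu_T^{\tg}\big)\le\frac12\sqrt{\Lambda\Big(\frac{|h|^2}T+\frac{2\|\zeta\|^2}{T^2}\Big)} .
\]
\end{thm}

\begin{proof}
The estimate follows from \eqref{E-red} and \eqref{E-step2}. Let $\pi:\Ge_n\to\Ge$ be the morphism sending generators to generators. It maps the Brownian motion of $\Ge_n$ to that of $\Ge$. For $f\in C_c^\infty(\Ge)$, we integrate $X_h(f\circ\pi)$ by parts on $\Ge_n$ and get
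\[
|\E[f\,X_hu]|=|\E[X_hf]|\le\sqrt n\,|h|\,\|f\|_{L^2}.
\]
Hence $\Lambda\le n$.
\end{proof}

\begin{NB}
The total variation distance decreases under $\pi$. So $C_1^*(n)$ and $C_2^*(n)$ are also the optimal constants for the whole class of step 2 groups of rank $n$. Theorem \ref{T3} is better when $\Lambda$ is small. For instance, $\Lambda=Q/n$ on groups of type H, by \cite{BB}.
\end{NB}

\subsection{Groups of arbitrary step}

In this subsection $\Ge$ has step $r$, and $C_r$ denotes constants which depend on $r$ only. For $Y\in V_k$ we put $[Y]=|\exp Y|_{cc}^k$, so that $[tY]=|t|\,[Y]$.

\begin{thm}\label{T4}
If $g^{-1}\tg=\exp(Y_1+\dots+Y_r)$ with $Y_k\in V_k$, then for all $T>0$,
\[
\dTV\big(\mu_T^g,\mu_T^{\tg}\big)\le C_r\sum_{k=1}^rQ^{r-k/2}\,\frac{[Y_k]}{T^{k/2}} .
\]
\end{thm}

We need two estimates which are classical for a fixed group. What matters here is that their constants do not depend on the group.

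\begin{lemme}\label{L-unif}
For every $Y$ in the Lie algebra and $0\le t\le1$,
\begin{equation}\label{E-holder}
|\exp tY|_{cc}\le C_r\,t^{1/r}|\exp Y|_{cc}.
\end{equation}
Moreover, the Brownian motion started at $e$ satisfies, for every integer $j\ge1$,
\begin{equation}\label{E-tail}
\PP\big(|\bbb_1|_{cc}\ge8j\sqrt Q\big)\le3^{-j}.
\end{equation}
\end{lemme}

\begin{proof}
Consider the Lie algebra generated by elements $A_1,\dots,A_r$ of weights $1,\dots,r$, the only relations being that brackets of weight greater than $r$ vanish. Let $\mathbb F$ be its simply connected group, and let
\[
S=\Big\{\exp\Big(\pm\sum_k\lambda^kA_k\Big):0\le\lambda\le1\Big\}.
\]
The subgroup generated by $S$ is arcwise connected, hence a connected Lie subgroup by Yamabe's theorem \cite{Yam}. As $\mathbb F$ is nilpotent and simply connected, this subgroup is the exponential of a subalgebra. The subalgebra contains every $\sum_k\lambda^kA_k$, hence every $A_k$. So $S$ generates $\mathbb F$.

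Since $S$ is compact and symmetric, Baire's theorem shows that each compact subset of $\mathbb F$ lies in some $S^m$. We choose $m=m(r)$ such that $\exp(\sum_kt^{1-k/r}A_k)\in S^m$ for all $t\in(0,1]$. Consider the morphism $\mathbb F\to\Ge$ which sends $A_k$ to the component of $Y$ in $V_k$. It maps $S$ into the closed ball of radius $|\exp Y|_{cc}$, and it maps the above element to $\dil_{t^{-1/r}}(\exp tY)$. This proves \eqref{E-holder}.

The function $|\cdot|_{cc}$ has a weak horizontal gradient of norm at most $1$. Differentiating $\E|\bbb_t|_{cc}=\sqrt t\,\E|\bbb_1|_{cc}$ at $t=1$ and using \eqref{E-Q}, we get
\[
\E|\bbb_1|_{cc}=\int|y|_{cc}\,\Delta p(y)\,dy\le\int|\nabla p|\le\sqrt Q .
\]
Thus $\PP(|\bbb_t|_{cc}\ge4\sqrt Q)\le\frac14$ for $t\le1$. Let $q$ be the probability of reaching distance $8\sqrt Q$ by time $1$. The strong Markov property gives $\frac34q\le\PP(|\bbb_1|_{cc}\ge4\sqrt Q)\le\frac14$. The event in \eqref{E-tail} requires $j$ successive displacements of this size, so its probability is at most $q^j\le3^{-j}$.
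\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $L_af(y)=f(a^{-1}y)$. We first show that, for every $Y$ in the Lie algebra, $0\le t\le1$ and $1\le m\le r+1$,
\begin{equation}\label{E-diff}
\big\|(L_{\exp tY}-I)^mp_m\big\|_1\le C_r\Big(t^{1/r}\sqrt Q\,\big(\sqrt Q+|\exp Y|_{cc}\big)\Big)^m .
\end{equation}
Put $a=\exp tY$. By \eqref{E-Q}, $\int|\nabla\sqrt p|^2=Q/4$. Inversion and integration along a horizontal curve from $e$ to $a$ give $\int(L_a\sqrt p-\sqrt p)^2\le Q|a|_{cc}^2/4$. By the Cauchy--Schwarz inequality, for any function $\psi\ge0$,
\begin{equation}\label{E-hell}
\int|L_ap-p|\,\psi\le\frac12\sqrt Q\,|a|_{cc}\big(\|\psi\|_{L^2}+\|\psi(a\,\cdot)\|_{L^2}\big).
\end{equation}
With $\psi=1$ and \eqref{E-holder}, this is the case $m=1$ of \eqref{E-diff}.

For $m\ge2$ we write $p_m=\int p(y)L_yp_{m-1}\,dy$. We have $L_aL_y=L_yL_{y^{-1}ay}$, and $y^{-1}ay$ does not change when $y$ is replaced by $ay$. Therefore
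\[
(L_a-I)^mp_m=\int(L_ap-p)(y)\;L_y(L_{y^{-1}ay}-I)^{m-1}p_{m-1}\,dy .
\]
Here $y^{-1}ay=\exp tY'$, where $\exp Y'=y^{-1}(\exp Y)y$ has norm at most $|\exp Y|_{cc}+2|y|_{cc}$. We apply the induction hypothesis to $Y'$, and then \eqref{E-hell} with $\psi(y)=(\sqrt Q+|\exp Y|_{cc}+2|y|_{cc})^{m-1}$. By Lemma \ref{L-unif}, both norms in \eqref{E-hell} are at most $C_r(\sqrt Q+|\exp Y|_{cc})^{m-1}$. This proves \eqref{E-diff}.

Now let $m=r+1$, $f=p_m$ and $S_t=L_{\exp tY}$, and assume $|\exp Y|_{cc}\le\sqrt Q$. The $S_t$ are isometries of $L^1(dy)$, so \eqref{E-diff} gives, for all $t>0$,
\[
\|(S_t-I)^mf\|_1\le C_r\min\big(1,(Q^rt)^{1+1/r}\big).
\]
Let $f'$ be the limit of $(S_tf-f)/t$ in $L^1(dy)$ as $t\downarrow0$. We use Marchaud's formula
\[
\int_0^\infty(S_t-I)^mf\,\frac{dt}{t^2}=c_mf',\qquad c_m\ne0 .
\]
To check it, put $b_j=(-1)^{m-j}\binom mjj$, so that $\sum_{j=1}^mb_j=0$. The integral over $(\ve,\infty)$ equals $-\sum_jb_j\int_\ve^{j\ve}(S_tf-f)t^{-2}dt$, which gives $c_m=-\sum_jb_j\ln j$. The scalar case $S_t=e^{-t}$ shows that $c_m\ne0$.

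By inversion $\|f'\|_1=\|Yp_m\|_1$, and we obtain $\|Yp_m\|_1\le C_rQ^r$. For $Y_k\ne0$ we apply this to $Y=Q^{k/2}Y_k/[Y_k]$. After scaling,
\[
\E|Y_ku|=m^{k/2}\|Y_kp_m\|_1\le C_rQ^{r-k/2}[Y_k].
\]
The theorem follows from \eqref{E-red} and \eqref{E-d}.
\end{proof}

\begin{NB}
The decay in time is sharp. If $k$ is the first index with $Y_k\ne0$, then \eqref{E-red}, \eqref{E-d} and Fatou's lemma give $T^{k/2}\dTV(\mu_T^g,\mu_T^{\tg})\to\frac12\E|Y_ku|>0$ as $T\to\infty$.
\end{NB}

\section{Application to gradient inequalities}\label{S5}

We return to $\Ge_n$. The horizontal part of \eqref{E-RP} below is due to \cite{BB}. The new information in that inequality is the value of the vertical constant. Note that the vertical gradient used in \cite{ABBF} has norm $\sqrt2\,\|\nabla_zf\|$.

\begin{cor}
For every bounded measurable function $f$ on $\Ge_n$ and every $T>0$,
\begin{equation}\label{E-grad}
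|\nabla P_Tf|\le\frac{2C_1^*(n)}{\sqrt T}\|f\|_\infty,\qquad\|\nabla_zP_Tf\|\le\frac{2C_2^*(n)}T\|f\|_\infty,
\end{equation}
and
\begin{equation}\label{E-RP}
\frac Tn|\nabla P_Tf|^2+\frac{T^2}{\mathcal I_n}\|\nabla_zP_Tf\|^2\le P_T(f^2)-(P_Tf)^2,
\end{equation}
where $\mathcal I_n=\frac2{n(n-1)}\E\|\nabla_zu\|^2$. All four constants are optimal. Moreover $\mathcal I_n\le2n$ and $|\mathcal I_n-n|\le C$.
\end{cor}

\begin{proof}
By invariance and scaling it is enough to work at $e$ with $T=1$. Put $\check f(y)=f(y^{-1})$. Then $YP_1f(e)=\E[\check f\,Yu]$ for every left-invariant $Y$. With \eqref{E-Cstar} this gives \eqref{E-grad}, and the choice $\check f=\operatorname{sign}(Yu)$ shows that the constants are optimal.

For $Y=X_h+Z_\zeta$, the variable $Yu$ is centered. Its variance is $n|h|^2+\mathcal I_n\|\zeta\|^2$, by \eqref{E-avg} and Lemma \ref{L-fisher}. The Cauchy--Schwarz inequality and an optimization in $(h,\zeta)$ give \eqref{E-RP}. Truncations of $\check f=Yu$ show that its constants are optimal. Lemma \ref{L-fisher} also gives $\mathcal I_n\le2n$.

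It remains to estimate $\mathcal I_n$. Let $\Delta_z=\sum Z_\zeta^2$, the sum running over an orthonormal basis of $\so(n)$. Expanding $\|\sigma\|^2$ and integrating by parts, we have
\[
\E\|\nabla_zu\|^2=\E\|\sigma\|^2+2n\,\E[\Delta_z\ell]-n^2\,\E\|\nabla_z\ell\|^2 .
\]
From $Z_\zeta^2\ell=-\tr(R\zeta R\zeta)$ we get $2\Delta_z\ell=(n+\tau)^2-\|R\|^2$. Its expectation is $n^2+O(n)$ by Proposition \ref{P-hor}. By Lemma \ref{L-cayley}, $2\|\nabla_z\ell\|^2=n-|w|^2-\tr U^2$. Furthermore
\[
\Delta\tau=2\langle Rw,w\rangle-\tr R^2,\qquad D\tau=\tr R^2-2\tr R,
\]
so that \eqref{E-ibp} gives $\E\tr U^2=\E\langle Rw,w\rangle-\E\tau=O(1)$. With Proposition \ref{P-ver} we conclude that $\E\|\nabla_zu\|^2=n^3/2+O(n^2)$, that is, $\mathcal I_n=n+O(1)$.
\end{proof}

\end{document}
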